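\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\p}{\partial}
\newcommand{\T}{\mathbb T}
\newcommand{\jt}{\langle t\rangle}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\newcommand{\CK}{\mathcal{CK}}
\newcommand{\ba}{\mathbf a}
\newcommand{\bC}{\mathbf C}
\newcommand{\sw}{\mathsf w}
\newcommand{\fd}{\mathfrak d}
\newcommand{\oin}{\omega_{\rm in}}
\newcommand{\re}{\operatorname{Re}}
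\newcommand{\im}{\operatorname{Im}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\step}[2]{\smallskip\noindent\textbf{Step \# #1: #2.}}
\newcommand{\head}[1]{\medskip\noindent\underline{\textsc{#1:}}}

\begin{document}

\title{Optimal Gevrey Smoothing for All Times for the\\ Passive Scalar Equations near Couette}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a passive scalar carried by a time-dependent shear flow in $\T\times[-1,1]$, with Dirichlet conditions, diffusivity $\nu\to0$, and $L^2$ data supported away from the walls. Bedrossian, He, Iyer and Wang proved Gevrey-$s$ estimates, $s>1$, in $\p_x$ and an adapted vector field $\Gamma$. Their estimates hold for $t\le\nu^{-1/3-\eta}$, and the radius in $\Gamma$ shrinks like $1/t$. We prove the following.
\begin{itemize}
\item[(1)] Their energy inequalities hold without error terms for $t\le\nu^{-1+\zeta}$, for any $\zeta>0$. They hold for all times and all $s\ge1$ under a condition on the shear that requires no Gaussian decay.
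\item[(2)] For the class of monotone shears that are Gevrey-$\sigma$ outside the initial support, and for $s\ge\sigma$, the unforced solution has an exterior Gevrey-$s$ radius uniform in $t$ and $\nu$ if and only if $s\ge 2-\frac1{3\sigma}$.
\item[(3)] For the Couette flow we find the optimal radius at every time. In the analytic class it is $\max\{\jt^{-2/3},\nu^{1/2}\}$. The loss also occurs away from the walls, contrary to what had been expected.
\end{itemize}
\end{abstract}

\setcounter{tocdepth}{2}
{\small\tableofcontents}

\section{Introduction}

Let $0<\nu\le1$ and $U(t,y)=y+U^x_0(t,y)$. In the channel $\T\times[-1,1]$, $\T=\mathbb R/2\pi\mathbb Z$, we consider
\begin{equation}\label{PS}
\p_t\omega+U\p_x\omega=\nu\Delta\omega+f,\qquad \omega|_{y=\pm1}=0,\qquad \omega|_{t=0}=\oin,
\end{equation}
with initial datum
\begin{equation}\label{data}
\oin\in L^2,\qquad \operatorname{supp}\oin\subset\T\times(-\tfrac14,\tfrac14).
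\end{equation}
The scalar reaches the exterior region $\Omega_e:=\T\times\{\frac38<|y|<1\}$ only by diffusing, and is smoothed on the way. We measure this smoothing, uniformly in $\nu$ and $t$, with $\p_x$ and a vector field $\Gamma=v_y^{-1}\p_y+t\p_x$ adapted to the shear. For the Couette flow, $v=y$.

\subsection{The Smoothing Problem}

The closest earlier result is \cite[Theorem 2.1]{BHIW}, which was developed for the nonlinear stability theorem of \cite{BHIWnl}. For $s>1$ and a small $\eta>0$, it gives weighted Gevrey-$s$ energy inequalities for $t\le\nu^{-1/3-\eta}$. In these inequalities each $\Gamma$ carries a factor $\varphi=\jt^{-1}$. Two improvements are anticipated there: that the time range extends to $\nu^{-1+\zeta}$ \cite[Remarks 1.2 and 2.3]{BHIW}, and that $\varphi$ can be replaced by $1$ on $|y|<\frac{24}{25}$ \cite[Remark 2.4]{BHIW}. The strongest statement of this kind would be a Gevrey bound for all times with a radius that does not shrink. We determine when that statement is true.

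\begin{theorem}[Informal version]
\leavevmode
\begin{itemize}
\item[a)] Under the hypotheses of \cite{BHIW}, the energy inequalities of \cite{BHIW} hold up to $t=\nu^{-1+\zeta}$. More generally they hold, for every $s\ge1$, for as long as one exterior norm of the coefficients stays small.
\item[b)] Let $f=0$, and let $U$ be monotone and Gevrey-$\sigma$ on $|y|>\frac14$, with $1\le\sigma\le s$. Then for all times $\varphi$ can be replaced by an explicit radius $\rho(t,\nu)\ge\varphi$, and $\rho\equiv1$ when $s\ge2-\frac1{3\sigma}$.
\item[c)] The threshold $2-\frac1{3\sigma}$ is sharp for every $\sigma\ge1$. For the Couette flow the radius $\rho$ is sharp at every time, on every open subinterval of the exterior.
\end{itemize}
\end{theorem}

Thus the first expectation is correct. The second fails for $1<s\le\frac54$, already for the Couette flow (Remark \ref{rem:false}).

\subsection{Main Ingredients and Earlier Work}

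Parts b) and c) come from identifying the size of the $k$-th Fourier mode in the exterior. It is at most $e^{-c\Phi_k}$, where
\begin{equation}\label{Phi}
\Phi_k:=\nu k^2t+\nu^{\frac13}|k|^{\frac23}t+\Big(\frac{|k|}\nu\Big)^{\beta}+\frac1{\nu t},\qquad \beta:=\frac{\sigma}{3\sigma-1}.
\end{equation}
Flat derivatives $\p_y$ turn out to have a uniform radius in the exterior. All of the loss therefore comes from $t\p_x$, and it is found by comparing $|k|t$ with $\Phi_k^s$.

\begin{itemize}
\item \underline{Energy estimates:} The weights, the functionals, the commutator formula \eqref{comm}, and the idea of trading a derivative of a weight for the dissipation one level below are taken from \cite{BHIW}. We absorb every commutator into the dissipation, so that no restriction on time enters.

\item \underline{Known decay mechanisms:} The last term of \eqref{Phi} is the Davies--Gaffney bound \cite{Davies}. The second is enhanced dissipation; see \cite{BCZ,ABN}, \cite{CobleHe} for time-dependent shears, and \cite{GLM,He} for localized versions. For uniform estimates near monotone shears without walls, see \cite{BMV,Jia}. For the Euler equations with vorticity reaching the walls, see \cite{HIZ}.

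\item \underline{The cost of crossing a smooth shear:} The third term of \eqref{Phi} is the main new upper bound. For eigenfunctions of time-independent operators, Agmon estimates give decay of this kind; see for example \cite{DR}. We assume no regularity in time. We instead apply the complex distortion method of resonance theory \cite{AC,Hunziker} to the evolution equation, on many short intervals.

\item \underline{Wall modes:} For the Couette flow the obstruction is an eigenfunction of the complex Airy operator attached to a wall \cite{Almog,BHHR}. We detect it in the interior, at a prescribed time, with an entire function that vanishes on the rest of the spectrum, as in the moment method \cite{FR}.

\item \underline{Echoes:} For $\sigma>1$, short pulses in the shear repeatedly unmix the scalar. This is a linear relative of the echo chains in \cite{DM}. Averaging over the phases of the pulses isolates one chain, whose contribution is an essentially positive path integral.
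\end{itemize}

\section{Main Results}

Constants $c,C$ may depend on the fixed objects $s,\sigma,A,q,I$ below, but never on $\nu,t,k,m,n$. An unlabelled norm is an $L^2$ norm, and $\jt=(1+t^2)^{1/2}$.

\subsection{Preliminary Objects}

Fix $s\ge1$ and $A\ge1$.

\head{Cutoff Functions} Let $\chi_0=1$. For $N\ge1$, let $\chi_N\le\chi_{N-1}$ be Lipschitz and nondecreasing in $|y|$, equal to $0$ on $|y|\le\frac38$ and to $1$ on $|y|\ge\frac12$, with
\begin{equation}\label{chi}
|\chi_N'|\le AN^s\chi_{N-1},\qquad \chi_N\le\chi_l\chi_{N-l},\qquad \chi_N^2\le\chi_{N-1}\chi_l\chi_{N-l+1}\qquad(1\le l\le N).
\end{equation}
For $s>1$ the cutoffs of \cite{BHIW}, taken monotone, qualify, because there $\chi_{N-1}=1$ on $\operatorname{supp}\chi_N$. For every $s\ge1$ one may also take $\chi_N=\chi_1^N$.

\head{Weight Functions} The co-normal weight $q$ is smooth, at most $1$, equal to $1$ on $|y|\le\frac12$, and comparable to $1-|y|$. For fixed $K\ge64$ and $0\le\kappa_0\le\frac1{20}$, set
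\begin{equation}\label{W}
W:=\frac{(|y|-\frac14-\kappa_0\arctan t)_+^2}{K\nu(1+t)},\qquad\text{so that}\qquad 16\nu W_y^2\le-W_t.
\end{equation}
Let $\lambda(t)\in(0,\lambda_0]$ be $C^1$ and nonincreasing, let $\theta_n>0$ be nonincreasing, and put
\[
\varphi:=\jt^{-1},\qquad b_l:=\Big(\frac{\lambda^l}{l!}\Big)^s\varphi^l,\qquad
\ba_{m,n}:=\theta_n\Big(\frac{\lambda^{m+n}}{(m+n)!}\Big)^s\varphi^{n+1},\qquad \sw_{m,n}:=\ba_{m,n}\chi_{m+n}e^W .
\]

\head{Coordinate System} Given $v(t,y)$ with $v_y>0$, define
\[
D:=v_y^{-1}\p_y,\quad \Gamma:=D+t\p_x,\quad h:=v_y^2,\quad G:=v_t-\nu v_{yy},\quad R:=U-v-tG .
\]
In \cite{BHIW} the function $v$ is chosen so that $R=0$. We also allow other choices, such as $v=y$. The coefficients are measured by the sequence
\[
\mathbf c_l(t):=b_l\,\big\|\chi_lq^l\big(\nu^{-1}|D^lR|+\nu^{-1}\jt|D^lG|+\jt|D^lh|\big)\big\|_{L^\infty},\qquad l\ge1 .
\]
We write $|\mathbf c|_s$ for its $\ell^2$ norm if $s>1$, and for its $\ell^1$ norm if $s=1$.

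\subsection{Parabolic Energy Functionals}

Write $g_{m,n}:=\p_x^m\Gamma^ng$ and $z_{m,n}:=q^n\omega_{m,n}$. Let $\fd_\gamma=1$, $\fd_\mu=\sqrt\nu\p_x$ and $\fd_\alpha=\sqrt\nu\p_y$. For $\iota\in\{\gamma,\mu,\alpha\}$, define
\begin{align*}
\cE^{(\iota)}&:=\sum\|\sw_{m,n}\fd_\iota z_{m,n}\|^2,&
\cD^{(\iota)}&:=\nu\sum\|\sw_{m,n}\nabla\fd_\iota z_{m,n}\|^2,\\
\CK^{(\iota)}&:=-\sum\int\sw_{m,n}\,\p_t\sw_{m,n}\,|\fd_\iota z_{m,n}|^2,&
\cI^{(\iota)}&:=\sum\int\sw_{m,n}^2\,\fd_\iota(q^nf_{m,n})\,\fd_\iota z_{m,n}.
\end{align*}
These are the functionals of \cite{BHIW}. The term $\CK^{(\iota)}\ge0$ collects the three Cauchy--Kovalevskaya terms, and $\cI^{(\iota)}$ is the source pairing as used in \cite[Section 4]{BHIW}. The sums run over $m+n\le N_0$. All constants will be independent of $N_0$, so one may let $N_0\to\infty$ after integrating in time.

\subsection{Main Theorem: Energy Estimates}

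As in \cite{BHIW}, the energy inequalities are a priori estimates. In this subsection $U,v,f,\omega$ are real and smooth up to the boundary, but this smoothness does not enter the constants.

\begin{theorem}[Section \ref{sec:energy}]\label{thm:energy}
Let $s\ge1$. There exist $\lambda_0,\epsilon_0,c,C>0$ with the following property. Suppose that on $[0,T)$, where $0<T\le\infty$,
\begin{equation}\label{H}
A^{-1}\le v_y\le A,\qquad |v_{yy}|+|U_y|\le A,\qquad |\mathbf c(t)|_s\le\epsilon_0 .
\end{equation}
Then on $[0,T)$ the solution of \eqref{PS} satisfies
\begin{equation}\label{en1}
\frac d{dt}\cE^{(\iota)}+c\,\cD^{(\iota)}+\CK^{(\iota)}\le2\cI^{(\iota)},\qquad\iota\in\{\gamma,\mu\}.
\end{equation}
If $f$ vanishes on the walls, then also
\begin{equation}\label{en2}
\frac d{dt}\cE^{(\alpha)}+c\,\cD^{(\alpha)}+\CK^{(\alpha)}\le2\cI^{(\alpha)}+C\big(\cD^{(\gamma)}+\cD^{(\mu)}\big).
\end{equation}
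\end{theorem}

The condition on $f$ is also used in \cite{BHIW}, through the identity $\p_y^2\omega|_{y=\pm1}=0$. Among the hypotheses of \cite[Theorem 2.1]{BHIW} are $R=0$, the first two conditions in \eqref{H}, and
\begin{equation}\label{BH}
\sum_{l\ge1}b_l^2\varphi^2\Big(\|\chi_le^{W/2}F_l\|^2+\nu^{1/2}\|\chi_le^{W/2}\p_yF_l\|^2\Big)\le2\epsilon^2,\qquad F\in\{G,\ v_y-1\}.
\end{equation}
Here $F_l=q^lD^lF$. What follows is unchanged if one reads $F_l=D^lF$ instead.

\begin{corollary}\label{cor:range}
Let $s>1$ and $0<\zeta<1$. Assume $R=0$, the first two conditions in \eqref{H}, and \eqref{BH} with $\epsilon$ small depending on $s,A,K,\zeta$. Then the conclusions of Theorem \ref{thm:energy} hold for $t\le\nu^{-1+\zeta}$.
\end{corollary}

\begin{remark}
Integrating in time gives the three inequalities of \cite[Theorem 2.1]{BHIW} on the longer interval, with the same radius $\lambda$ and without their $\epsilon$-dependent error terms. We do not claim that \eqref{BH} implies \eqref{H} at later times. However, \eqref{H} requires no Gaussian decay. For example, its last condition holds for all $t$, with $v=y$ and $\lambda_0$ small, if $|q^l\p_y^lU_0^x|\le\nu(A\jt)^ll!^s$ for $|y|\ge\frac38$ and $l\ge1$.
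\end{remark}

\subsection{Main Theorems: The Optimal Radius}

In this subsection $f=0$, the datum satisfies \eqref{data}, and $1\le\sigma\le s$. Let $\cU_\sigma(A)$ be the set of real, measurable, locally bounded $U(t,y)$ that are Lipschitz in $y$ and satisfy
\begin{equation}\label{class}
A^{-1}\le U_y\le A\quad\text{on }(-1,1),\qquad |q^l\p_y^lU|\le A^ll!^\sigma\quad\text{for }\tfrac14<|y|<1,\ l\ge1 .
\end{equation}
No smallness and no regularity in time is required. We allow any vector field
\begin{equation}\label{Gamma}
\Gamma=a(t,y)\p_y+t\p_x,\qquad |q^l\p_y^la|\le A^{l+1}l!^s\quad\text{for }\tfrac38<|y|<1,\ l\ge0 .
\end{equation}
With $\Phi_k$ and $\beta$ as in \eqref{Phi}, define
\[
\rho(t,\nu):=\min\Big\{1,\ \inf_{k\ge1}\frac{\Phi_k^s}{kt}\Big\},\qquad s_*:=1+\frac1{3\beta}=2-\frac1{3\sigma}.
\]
We check in Section \ref{sec:rho} that $\rho\ge\min\{1,t^{-1}\}$ and that
\begin{align}
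&\rho\equiv1\quad\text{if }s\ge s_*,\qquad\qquad \inf_t\rho\approx\nu^{\frac32\beta(s_*-s)}\quad\text{if }s\le s_*,\label{rho1}\\
&\rho\approx\min\{1,\ \nu^{1-s}t^{-\frac{s+1}3}\}\quad\text{if }\sigma=1,\ s\le2,\ 1\le t\le\nu^{-\frac34},\label{rho2}\\
&\rho\approx\max\{\jt^{-\frac23},\ \nu^{\frac12}\}\quad\text{if }\sigma=s=1,\ t>0.\label{rho3}
\end{align}

\begin{theorem}\label{thm:upper}
Let $U\in\cU_\sigma(A)$. For all $t>0$, $0<\nu\le1$ and $m,n\ge0$,
\begin{equation}\label{upper}
\|q^n\p_x^m\Gamma^n\omega(t)\|_{L^2(\Omega_e)}\le C^{m+n+1}(m+n)!^s\,\rho^{-n}\,e^{-\frac c{\nu t}}\,\|\oin\| .
\end{equation}
With $\p_y$ in place of $\Gamma$, the factor $\rho^{-n}$ can be omitted. If $U$ is independent of time and \eqref{class}, \eqref{Gamma} hold with $q$ replaced by $1$, then so does \eqref{upper}.
\end{theorem}

Summing \eqref{upper}, with $\lambda_0$ small and $K$ large, bounds $\cE^{(\gamma)}$ for all times with $\varphi^{n+1}$ replaced by $\rho^n$. (The term $m=n=0$ is the basic energy estimate with weight $e^W$.)

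For the converse, fix a nonempty open interval $I$ with $\overline I\subset(\frac38,1)$, and $B\ge1$. We say that the radius $r\in(0,1]$ is \emph{attained at time $t$} if, for all data \eqref{data},
\begin{equation}\label{attained}
\|\Gamma^n\omega(t)\|_{L^2(\T\times I)}\le B\,r^{-n}n!^s\,\|\oin\|\qquad\text{for all }n\ge0 .
\end{equation}

\begin{theorem}\label{thm:lower}
The following holds for every vector field \eqref{Gamma}.
\begin{itemize}
\item[a)] Let $\sigma=1$, $U=y$ and $\nu\le\nu_0$, where $\nu_0>0$ is universal. At every time $t>0$, any attained radius satisfies $r\le CB\rho(t,\nu)$.
\item[b)] Let $\sigma>1$, and let $A$ be large depending on $\sigma$ and $I$. For $\nu=k^{-2}$, with $k$ a large integer, there are $U\in\cU_\sigma(A)$ and $t\approx\nu^{-3\beta/2}$ such that any radius attained at time $t$ satisfies
\[
r\le CB\,|\log\nu|^s\,\nu^{\frac32\beta(s_*-s)} .
\]
Moreover $\|U_y-1\|_{L^\infty}\to0$ as $k\to\infty$.
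\end{itemize}
\end{theorem}

Together with \eqref{rho1}, these two theorems give the threshold.

\begin{corollary}
Let $1\le\sigma\le s$ and let $A$ be large. The estimate \eqref{upper} holds with $\rho$ replaced by $1$, for all $t$, $\nu$ and $U\in\cU_\sigma(A)$, if and only if $s\ge2-\frac1{3\sigma}$. For the Couette flow alone, it holds if and only if $s\ge\frac53$.
\end{corollary}

\begin{remark}\label{rem:false}
Suppose that \cite[Theorem 2.1]{BHIW} held with $\varphi\equiv1$ on $|y|<\frac{24}{25}$. Taking $U_0^x=0$ and $f=0$ would give \eqref{attained} on $I=(\frac12,\frac9{10})$ at $t=\nu^{-1/3-\eta}$, with $r$ and $B$ independent of $\nu$. By \eqref{rho2}, at this time $\rho\approx\min\{1,\nu^{1-s+(1+3\eta)(s+1)/9}\}$. This tends to zero when $s\le\frac54$, contradicting Theorem \ref{thm:lower} a).
\end{remark}

\begin{remark}
For $\sigma>1$ the threshold is sharp, but we show that $\rho$ itself is sharp only up to a logarithm, and only at a time when it is of the order of its minimum. We do not address the elliptic estimates of \cite{BHIW}.
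\end{remark}

Theorems \ref{thm:upper} and \ref{thm:lower} each reduce to a statement about one Fourier mode $\omega_k(t,y)$. By conjugation we may take $k\ge0$. Put $M:=k/\nu$, $\tau:=\nu t$ and $w(\tau):=e^{\nu k^2t}\omega_k(t)$. Then $M=0$ or $M\ge1$, and
\begin{equation}\label{mode}
\p_\tau w=w''-iMUw,\qquad w|_{y=\pm1}=0,\qquad w|_{\tau=0}=w_0,\qquad\operatorname{supp}w_0\subset(-\tfrac14,\tfrac14).
\end{equation}
In these variables $\Phi_k=k^2\tau+\Psi$, where $\Psi:=M^{2/3}\tau+M^\beta+\tau^{-1}$.

\begin{proposition}[Section \ref{sec:ext}]\label{pro:upper}
Let $U\in\cU_\sigma(A)$. For $0\le j\le n$ and $\tau>0$,
\[
\|q^j\p_y^jw(\tau)\|_{L^2(|y|>3/8)}\le\big(C(n+1+\Psi)^\sigma\big)^{j+1}e^{-c\Psi}\|w_0\| .
\]
If $U$ is independent of time and \eqref{class} holds with $q$ replaced by $1$, then so does this estimate.
\end{proposition}

\begin{proposition}[Section \ref{sec:lower}]\label{pro:lower}
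In case a) of Theorem \ref{thm:lower}, let $k\ge1$, $t>0$ and $n=\lceil C_1\Phi_k\rceil$, with $C_1$ a large constant. In case b), let $n=\lceil k^{3\beta}\log k\rceil$; then $U$ and $t$ can be chosen as described there so that the following holds. In both cases there are $w_0$ as in \eqref{mode} with $\|w_0\|\le1$, and $\phi\in C_c^\infty(I)$, such that
\[
\Big|\int\omega_k(t)\,\phi\,dy\Big|\ge e^{-Cn},\qquad \|\phi^{(j)}\|_{L^\infty}\le e^{Cn}(Cn^\sigma)^j\quad(0\le j\le n).
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Let $N=m+n$, $\Gamma_k=a\p_y+ikt$ and $\Lambda=C(N+1+\Phi_k)^s$. Proposition \ref{pro:upper} and Lemma \ref{lem:leibniz} give
\[
k^m\|q^n\Gamma_k^n\omega_k(t)\|_{L^2(|y|>3/8)}\le k^m(2A\Lambda+kt)^n\Lambda e^{-c\Phi_k}\|w_0\| .
\]
We have $k\le\nu k^2t+(\nu t)^{-1}\le\Lambda$, and $kt\le\Lambda/\rho$ by the definition of $\rho$. Also $\Lambda^{N+1}e^{-c\Phi_k/2}\le C^{N+1}N!^s$ and $\Phi_k\ge(\nu t)^{-1}$. Plancherel's theorem now gives \eqref{upper}. For $\p_y$ the term $kt$ is absent. The same argument applies with $q$ replaced by $1$.
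\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
If \eqref{attained} holds for real data, it holds for the complex datum $e^{ikx}w_0$. The operators $\Gamma_k$ and $a\p_y$ commute, and their difference is $ikt$. Hence
\[
(ikt)^n\int\omega_k\phi=\sum_{j=0}^n\binom nj\int\Gamma_k^j\omega_k\ (\p_y\circ a)^{n-j}\phi .
\]
Since $q\gtrsim1$ on $I$, Lemma \ref{lem:leibniz} gives $\|(\p_y\circ a)^{n-j}\phi\|\le e^{Cn}n^{s(n-j)}$. By \eqref{attained}, $\|\Gamma_k^j\omega_k\|_{L^2(I)}\le Br^{-n}n^{sj}$. Therefore $e^{-Cn}(kt)^n\le B(Cn^s/r)^n$, and so $r\le CBn^s/(kt)$. In case a) we minimize over $k$. In case b) we insert the values of $n$, $k$ and $t$, and use $\frac12-\frac32\beta(s-1)=\frac32\beta(s_*-s)$.
\end{proof}

\section{Parabolic Regularity Estimates}\label{sec:energy}

In this section we prove Theorem \ref{thm:energy} and Corollary \ref{cor:range}. We write $N=m+n$, $\psi_{m,n}=\chi_Nq^n$ and $[g]_{m,n}=\|\sw_{m,n}q^ng\|$, and we set
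\[
\cD_1:=\nu\sum[\nabla\omega_{m,n}]_{m,n}^2,\qquad \cD_2:=\nu^2\sum[\nabla^2\omega_{m,n}]_{m,n}^2 .
\]
Every term at level $N$ will be bounded by terms at levels at most $N$. The truncation at $N_0$ therefore causes no difficulty.

\subsection{Commutator Structures}

In the coordinates $(t,x,v)$, the operator $\mathcal P:=\p_t+U\p_x-\nu\Delta$ becomes
\[
\mathcal P=(\p_t+v\p_x-\nu\p_x^2)+G\Gamma+R\p_x-\nu hD^2 .
\]
The field $\Gamma$ commutes with $D$, with $\p_x$, and with the operator in parentheses. Leibniz's rule gives
\begin{equation}\label{comm}
\mathcal P\omega_{m,n}=f_{m,n}+\bC^1_{m,n}+\bC^2_{m,n},
\end{equation}
where
\[
\bC^1_{m,n}=-\sum_{l=1}^n\binom nl\big(D^lG\,\omega_{m,n-l+1}+D^lR\,\omega_{m+1,n-l}\big),\qquad
\bC^2_{m,n}=\nu\sum_{l=1}^n\binom nlD^lh\,D^2\omega_{m,n-l}.
\]

\subsection{Commutator Estimates}

\begin{lemma}\label{lem:weights}
Assume \eqref{H} and let $\lambda_0$ be small. Then
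\begin{align}
\nu\sum_{N\ge1}\Big([\omega_{m,n}]_{m,n}^2+\ba_{m,n}^2\|\psi_{m,n}'e^W\omega_{m,n}\|^2+\|\sw_{m,n}(q^n)'\omega_{m,n}\|^2\Big)&\le C\lambda^{2s}\cD_1,\label{low1}\\
\nu^2\sum_{N\ge1}\Big(\ba_{m,n}^2\|\chi_N'e^W\p_yz_{m,n}\|^2+\|\sw_{m,n}[\nabla^2,q^n]\omega_{m,n}\|^2\Big)&\le C\lambda^{2s}(\cD_1+\cD_2).\label{low2}
\end{align}
Consequently $\cD_1\approx\cD^{(\gamma)}$ and $\cD_2\le C(\cD^{(\gamma)}+\cD^{(\mu)}+\cD^{(\alpha)})$.
\end{lemma}

\begin{proof}
Let the subscript $-$ denote the index $(m,n-1)$ if $n\ge1$, and $(m-1,0)$ if $n=0$. Each index arises in this way at most twice. We have $|\varphi\Gamma g|\le C|\nabla g|$, and $v_{yy}$ is bounded. Hence
\begin{equation}\label{lower}
\ba_{m,n}|\omega_{m,n}|\le\frac{C\lambda^s}{N^s}\ba_-|\nabla\omega_-|,\qquad
\ba_{m,n}|\nabla\omega_{m,n}|\le\frac{C\lambda^s}{N^s}\ba_-\big(|\nabla^2\omega_-|+|\nabla\omega_-|\big).
\end{equation}
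Each of $\psi_{m,n}$, $|\chi_N'|q^n$ and $n\chi_Nq^{n-1}$ is at most $CN^s\psi_-$. This proves \eqref{low1}.

For \eqref{low2}, note that $q=1$ on $\operatorname{supp}\chi_N'$, and that
\[
|[\nabla^2,q^n]\omega_{m,n}|\le Cnq^{n-1}\big(|\nabla\omega_{m,n}|+|\omega_{m,n}|\big)+Cn(n-1)q^{n-2}|\omega_{m,n}| .
\]
Apply \eqref{lower} twice to the last term and once to each of the others. The final assertions follow from the triangle inequality, because $\cD^{(\mu)}+\cD^{(\alpha)}=\nu^2\sum\|\sw_{m,n}\nabla^2z_{m,n}\|^2$.
\end{proof}

\begin{lemma}\label{lem:comm}
Under the same assumptions,
\begin{gather}
\sum[\bC^1_{m,n}]_{m,n}^2\le C\epsilon_0^2\nu\cD_1,\qquad \sum[\bC^2_{m,n}]_{m,n}^2\le C\epsilon_0^2(\cD_1+\cD_2),\label{C1}\\
\sum\int\sw_{m,n}^2q^{2n}\big(|\bC^1_{m,n}|+|\bC^2_{m,n}|\big)|\omega_{m,n}|\le C\epsilon_0\cD_1.\label{C2}
\end{gather}
\end{lemma}

\begin{proof}
Since $\binom Nl\ge\binom nl$, we have $\binom nl\ba_{m,n}\le\binom nl^{1-s}b_l\ba_{m,n-l}$. By \eqref{chi}, $\psi_{m,n}\le\chi_lq^l\psi_{m,n-l}$. Moreover
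\[
\varphi|\omega_{m,n-l+1}|+|\omega_{m+1,n-l}|\le C|\nabla\omega_{m,n-l}|,\qquad |D^2g|\le C(|\nabla^2g|+|\nabla g|).
\]
It follows that
\begin{align*}
[\bC^1_{m,n}]_{m,n}&\le C\nu\sum_{l=1}^n\binom nl^{1-s}\mathbf c_l\,[\nabla\omega_{m,n-l}]_{m,n-l},\\
[\bC^2_{m,n}]_{m,n}&\le C\nu\sum_{l=1}^n\binom nl^{1-s}\mathbf c_l\,\big([\nabla^2\omega_{m,n-l}]_{m,n-l}+[\nabla\omega_{m,n-l}]_{m,n-l}\big).
\end{align*}
Lemma \ref{lem:conv} gives \eqref{C1}. The $\bC^1$ part of \eqref{C2} follows from \eqref{C1} and \eqref{low1}.

For the $\bC^2$ part, apply \eqref{lower} to $\omega_{m,n}$ and write $D^2\omega_{m,n-l}=D\omega_{m,n-l+1}-tD\omega_{m+1,n-l}$. Let $(m',n')$ be either of these two indices, so that $m'+n'=N-l+1$. By \eqref{chi}, $\psi_{m,n}^2\le\psi_{m,n-1}\,\chi_lq^l\,\psi_{m',n'}$. Since $(N-l+1)!/(N\cdot N!)\le(N-l)!/N!$,
\[
\frac{\lambda^s}{N^s}\binom nl\ba_{m,n}\le\binom nl^{1-s}\jt\,b_l\,\min\big\{\ba_{m,n-l+1},\ \varphi\,\ba_{m+1,n-l}\big\}.
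\]
With $d_{m,n}=\sqrt\nu[\nabla\omega_{m,n}]_{m,n}$, the $(m,n)$ term is therefore at most
\[
C\,d_{m,n-1}\sum_{l=1}^n\binom nl^{1-s}\mathbf c_l\,(d_{m,n-l+1}+d_{m+1,n-l}).
\]
The Cauchy--Schwarz inequality and Lemma \ref{lem:conv} finish the proof.
\end{proof}

\subsection{The $\gamma/\mu/\alpha$ Estimates}

\begin{proof}[Proof of Theorem \ref{thm:energy}]
We drop the subscripts $m,n$ from $\sw$, $z$ and $\bC^j$.

\step{1}{The $\gamma$ and $\mu$ estimates} Test \eqref{comm} with $\sw^2q^{2n}\omega_{m,n}$. There are no boundary terms, since $z$ vanishes on the walls. By \eqref{C2} and Young's inequality,
\[
\frac12\frac d{dt}\cE^{(\gamma)}+\CK^{(\gamma)}+\frac12\cD_1\le\cI^{(\gamma)}+C\epsilon_0\cD_1+2\nu\sum\|\p_y(\sw q^n)\,\omega_{m,n}\|^2 .
\]
By \eqref{W} and \eqref{low1}, the last term is at most $\frac14\CK^{(\gamma)}+C\lambda^{2s}\cD_1$. For small $\lambda_0$ and $\epsilon_0$ this proves \eqref{en1} with $\iota=\gamma$. Applying that inequality to $\sqrt\nu\p_x\omega$ gives the case $\iota=\mu$.

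\step{2}{The $\alpha$ estimate} We have $\mathcal Pz=q^nf_{m,n}+F_{m,n}$, where
\[
F_{m,n}=q^n(\bC^1+\bC^2)-\nu[\p_y^2,q^n]\omega_{m,n}.
\]
Test with $-\nu\p_y(\sw^2z_y)$. Integrate by parts in the terms containing $z_t$, $Uz_x$, $z_{xx}$ and $q^nf_{m,n}$, all of which vanish on the walls. The transport term leaves $\nu\sum\int\sw^2U_yz_xz_y$, whose modulus is at most $A\cD^{(\gamma)}$. Young's inequality gives
\[
\frac12\frac d{dt}\cE^{(\alpha)}+\CK^{(\alpha)}+\frac12\cD^{(\alpha)}\le\cI^{(\alpha)}+A\cD^{(\gamma)}+\sum\Big(4\nu^2\|\sw_yz_y\|^2+3\|\sw F_{m,n}\|^2\Big).
\]
By \eqref{W}, \eqref{low2} and \eqref{C1}, the last sum is at most $\frac12\CK^{(\alpha)}+C(\lambda^{2s}+\epsilon_0^2)(\cD_1+\cD_2)$. The final assertions of Lemma \ref{lem:weights} now give \eqref{en2}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:range}]
For $l\ge1$ the monotonicity of $\chi_l$ gives $\|\chi_lg\|_{L^\infty}\le C(\|\chi_lg\|+\|\chi_lg'\|)$. On $\operatorname{supp}\chi_l$ we have $W\ge c\nu^{-\zeta}$ when $t\le\nu^{-1+\zeta}$. Hence, for $F\in\{G,v_y-1\}$, the sequence $x_l=b_l\|\chi_lq^lD^lF\|_{L^\infty}$ satisfies
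\[
\|x\|_{\ell^2}\le C\epsilon\,\jt\,\nu^{-1/4}e^{-c\nu^{-\zeta}}\le C_\zeta\,\epsilon\,\nu^2 .
\]
For $F=v_y-1$ we have $h=(1+F)^2$ and $|F|\le C$. By Leibniz's rule and \eqref{chi},
\[
b_l\|\chi_lq^lD^lh\|_{L^\infty}\le Cx_l+\sum_{j=1}^{l-1}\binom lj^{1-s}x_jx_{l-j}.
\]
Lemma \ref{lem:conv} and $\jt\le2\nu^{-1}$ now give $|\mathbf c|_s\le C_\zeta\epsilon$. Thus \eqref{H} holds when $\epsilon$ is small.
\end{proof}

\section{Exterior Estimates for One Mode}\label{sec:ext}

In this section we prove Proposition \ref{pro:upper}. Let $w$ solve \eqref{mode} with $U\in\cU_\sigma(A)$ and $\|w_0\|=1$. The energy identity and Poincar\'e's inequality give
\begin{equation}\label{basic}
\|w(\tau)\|\le1,\qquad \int_0^\infty\|w\|^2\,d\tau\le C\int_0^\infty\|w'\|^2\,d\tau\le C .
\end{equation}

\subsection{The Cost of Crossing a Smooth Shear}

\begin{lemma}\label{lem:barrier}
We have $\|w\|_{L^2((0,\infty)\times\{|y|>5/16\})}\le Ce^{-cM^\beta}$.
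\end{lemma}

\begin{proof}
By \eqref{basic} we may assume that $M$ is large. By reflection and conjugation it suffices to treat $y>0$. Fix $T<\infty$ and let $E(y_0):=\|w\|_{L^2((0,T)\times(y_0,1))}$. With $c_0>0$ small depending on $A$ and $\sigma$, set
\[
d:=\lfloor M^{\frac1{3\sigma-1}}\rfloor,\qquad \ell:=c_0d^{1-\sigma},\qquad\text{so that}\qquad M\ell^3\ge c_0^3d^2 .
\]
We claim that
\begin{equation}\label{onestep}
E(y_0+3\ell)\le e^{-cd}E(y_0)\qquad\text{whenever }\tfrac14\le y_0\le\tfrac5{16}-3\ell .
\end{equation}
Iterating this $\lfloor1/(48\ell)\rfloor\gtrsim d^{\sigma-1}$ times proves the lemma, since $d^\sigma\approx M^\beta$ and $T$ is arbitrary.

\step{1}{Polynomial approximation} Let $J=(y_0+\ell,y_0+3\ell)$, with center $y_c$, and let $J'$ be its middle half. Let $P(\tau,\cdot)$ be the Taylor polynomial of $U(\tau,\cdot)$ of degree $d$ at $y_c$. For complex $Y$ with $|Y-y_c|\le2\ell$, the bound $l!\le d^{\,l-1}$ for $l\le d$ gives
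\[
|P'(Y)-U_y(y_c)|\le\sum_{l=2}^dl\,A^l\,l!^{\sigma-1}(2\ell)^{l-1}\le A\sum_{l\ge2}l(2Ac_0)^{l-1}\le\frac1{2A}.
\]
So $\re P'\ge\frac1{2A}$ on this disc. On $J$ we have $|U-P|\le(A\ell(d+1)^{\sigma-1})^{d+1}\le e^{-d}$.

Take a smooth $\chi$ with $0\le\chi\le1$, $\chi=0$ for $y\le y_0$, $\chi=1$ for $y\ge y_0+\ell$, and $|\chi^{(j)}|\le C\ell^{-j}$ for $j\le2$. Then $u=\chi w$ has zero initial and boundary data, and
\[
\p_\tau u-u''+iMUu=g:=\chi''w-2(\chi'w)',\qquad \|g\|_{L^2H^{-1}}\le C\ell^{-2}E(y_0).
\]
The source $g$ is supported in $[y_0,y_0+\ell]$. Let $\widetilde U=P$ on $J$ and $\widetilde U=U$ elsewhere, and let $\tilde u$ solve the same problem with $\widetilde U$ in place of $U$. Since $\widetilde U$ is real, the energy estimate gives
\begin{equation}\label{diff}
\|u-\tilde u\|_{L^2L^2}\le CM\|(U-\widetilde U)u\|_{L^2L^2}\le CMe^{-d}E(y_0).
\end{equation}

\step{2}{Complex distortion} Choose $\Theta\in C_c^\infty(J)$ with $0\le\Theta\le\ell$, $\Theta=\ell$ on $J'$, $|\Theta'|\le4$ and $|\Theta''|\le C/\ell$. For complex $\kappa$ with $|\kappa|<\frac1{20}$, put $Y=y+\kappa\Theta(y)$ and $\mathsf j=1+\kappa\Theta'$. Consider, with zero initial and boundary data,
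\begin{equation}\label{distorted}
\p_\tau u_\kappa-\mathsf j^{-1}(\mathsf j^{-1}u_\kappa')'+iM\widetilde U(\tau,Y)u_\kappa=g ,
\end{equation}
where $\widetilde U(\tau,Y)$ means $P(\tau,Y)$ for $y\in J$. Since $\re\mathsf j^{-2}\ge\frac35$, Lions' theorem (Section \ref{sec:facts}) shows that the operator in \eqref{distorted} is an isomorphism. It depends holomorphically on $\kappa$, and hence so does $u_\kappa$.

For real $\kappa$, the map $Y$ is a diffeomorphism equal to the identity off a compact subset of $J$. By uniqueness, $u_\kappa=\tilde u\circ Y$. So $u_\kappa=\tilde u$ outside $J$ for real $\kappa$, and by analytic continuation for all $|\kappa|<\frac1{20}$.

\step{3}{Weighted estimate} Take $\kappa=-i\delta$, with $\delta>0$ a small constant. As $P$ is real on the real axis and $\re P'\ge\frac1{2A}$,
\[
\re\big(iM\widetilde U(\tau,Y)\big)\ge\frac{M\delta\Theta}{2A}.
\]
Let $\phi$ vanish to the left of $J'$ and satisfy $\phi'=(c_1M\ell)^{1/2}\mathbf 1_{J'}$. Put $V=e^\phi u_\kappa$ and test \eqref{distorted} with $e^\phi\overline V$. The second-order term contributes
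\[
\re\int\mathsf j^{-1}(V'-\phi'V)\Big(\mathsf j^{-1}(\overline V'+\phi'\overline V)+(\mathsf j^{-1})'\overline V\Big)\ge\frac12\|V'\|^2-C\|\phi'V\|^2-C\delta^2\ell^{-2}\|V\|_{L^2(J)}^2 .
\]
We have $\|V\|_{L^2(J)}^2\le C\ell^2\|V'\|^2+C\|V\|_{L^2(J')}^2$, and $e^\phi g=g$. For small $\delta$ it follows that
\[
\frac12\frac d{d\tau}\|V\|^2+\frac14\|V'\|^2+\Big(\frac{M\delta\ell}{2A}-Cc_1M\ell-\frac C{\ell^2}\Big)\|V\|_{L^2(J')}^2\le C\|g\|_{H^{-1}}\|V'\| .
\]
Choose $c_1$ small. The coefficient in parentheses is then nonnegative for large $M$, because $M\ell^3\ge c_0^3d^2$. Thus $\|V\|_{L^2L^2}\le C\ell^{-2}E(y_0)$. To the right of $J$ we have $u_\kappa=\tilde u$ and $\phi=(c_1M\ell^3)^{1/2}\ge cd$. With \eqref{diff}, this gives
\[
E(y_0+3\ell)\le C\big(Me^{-d}+\ell^{-2}e^{-cd}\big)E(y_0).
\]
Both $M$ and $\ell^{-2}$ are bounded by a constant times a power of $d$, so \eqref{onestep} follows.
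\end{proof}

\subsection{Decay in the Exterior}

\begin{lemma}\label{lem:decay}
We have $X_0:=\|w\|_{L^2((\tau/2,\tau)\times\{|y|>5/16\})}\le Ce^{-c\Psi}$.
\end{lemma}

\begin{proof}
It suffices to bound $X_0$ separately by $Ce^{-cM^\beta}$, $Ce^{-c/\tau}$ and $Ce^{-cM^{2/3}\tau}$, and to take the geometric mean. The first bound is Lemma \ref{lem:barrier}.

For the second, let $\phi=b(|y|-\frac14)_+$ with $b=1/(32\tau)$. The energy estimate gives $\|e^\phi w(\tau')\|\le e^{b^2\tau'}$. Hence $\|w(\tau')\|_{L^2(|y|>5/16)}\le e^{-1/(1024\tau)}$ for $\tau'\le\tau$. This proves the bound when $\tau\le1$, and \eqref{basic} proves it when $\tau\ge1$.

The third bound is the usual hypocoercive estimate \cite{BCZ,CobleHe}. We include the proof because $U$ is rough. By \eqref{basic} we may assume $M\ge1$. Set $\ell=M^{-1/3}$, $x_j=\ell^j\|\p_y^jw\|$ and $Q=\ell\re\int iw\overline{w'}$. Integrating by parts with $w|_{y=\pm1}=0$ gives
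\[
\ell^2\frac d{d\tau}x_0^2=-2x_1^2,\qquad \ell^2\frac d{d\tau}x_1^2\le-2x_2^2+2Ax_0x_1,\qquad \ell^2\frac d{d\tau}Q\le2x_1x_2-A^{-1}x_0^2 .
\]
So $\mathcal H=(A^3+1)x_0^2+x_1^2+Q\approx x_0^2+x_1^2$ satisfies $\ell^2\frac d{d\tau}\mathcal H\le-\frac1{2A}x_0^2-x_1^2$. The first identity gives a time in $(0,\ell^2)$ at which $x_1\le1$. Hence $\|w(\tau)\|\le Ce^{-cM^{2/3}\tau}$. The factor $\sqrt\tau$ from the time integration is absorbed because $M\ge1$.
\end{proof}

\subsection{Proof of Proposition \ref{pro:upper}}

\step{1}{Co-normal estimates} Let $p$ be Lipschitz with $0\le p\le1$, $p=0$ on $|y|\le\frac5{16}$ and $p=1$ on $|y|\ge\frac38$. For $\tau'\in[\tau/2,\tau]$ and $j\ge0$, define
\[
\pi_j:=\Big(\big(\tfrac{2\tau'}\tau-1\big)p\Big)^{j+1}q^j,\qquad\pi_{-1}:=\mathbf 1_{|y|>5/16}.
\]
Then $|\p_y\pi_j|+\tau|\p_{\tau'}\pi_j|\le C(j+1)\pi_{j-1}$, and $\pi_j\le q^l\pi_{j-l-1}$ for $0\le l\le j$. Put
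\[
X_j:=\|\pi_{j-1}\p_y^jw\|_{L^2((\tau/2,\tau)\times(-1,1))},\qquad Z_j:=\|(\pi_j\p_y^jw)(\tau)\| .
\]
Differentiate \eqref{mode} $j$ times and test with $\pi_j^2\p_y^j\overline w$. The term $iMU\p_y^jw$ drops out. Since $\binom jl\,l!^\sigma\le j^{\sigma l}$, we obtain
\[
Z_j^2+X_{j+1}^2\le C\big((j+1)^2+\tau^{-2}\big)X_j^2+2MX_j\sum_{l=1}^j(Aj^\sigma)^lX_{j-l}.
\]
For $j=0$ the boundary term vanishes by the Dirichlet condition. For $j\ge1$ the computation is justified by interior regularity: replace $q$ by $(q-\delta)_+$, and let $\delta\to0$ at the end.

Let $\Lambda_0=C((n+1)^\sigma+\sqrt M+\tau^{-1})$ with $C$ large. Induction on $j\le n$ gives $Z_j,X_{j+1}\le\Lambda_0^{j+1}X_0$. Now $2\sigma^2-3\sigma+1=(2\sigma-1)(\sigma-1)\ge0$, which means $2\sigma\beta\ge1$. Therefore $\sqrt M\le\Psi^\sigma$, and $\Lambda_0\le\Lambda:=C(n+1+\Psi)^\sigma$. Lemma \ref{lem:decay} now gives the first assertion.

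\step{2}{Estimates up to the wall} Let $U$ be independent of time. Subtracting a constant from $U$ only changes the phase of $w$, so we may assume $|U|\le A$. Then $w$ is holomorphic in $\re\tau'>0$, with $\|w(\tau')\|\le e^{AM|\im\tau'|}$. In this step all other norms are taken over $|y|>\frac38$.

By Step 1, $\|w(\tau')\|\le Ce^{-c\Psi}$ for real $\tau'\in[\frac\tau2,\frac{3\tau}2]$. Apply the two-constants theorem on the disc with center $\tau$ and radius $\varrho=\min\{\tau/2,\delta\Psi/M\}$, with $\delta$ a small constant. It gives $\|w\|\le\varepsilon:=Ce^{-c'\Psi}$ on the disc of radius $\varrho/2$. Since $M\le\Psi^{2\sigma}$, we have $\varrho^{-1}\le C(1+\Psi)^{2\sigma-1}$. Enlarge the constant in $\Lambda$ and let $Y_{i,j}=\|\p_y^i\p_\tau^jw(\tau)\|$. Cauchy's estimates give $Y_{0,j}\le\Lambda^{2j}\varepsilon$ for $j\le n+1$. The equation and interpolation give
\[
Y_{i+2,j}\le Y_{i,j+1}+AM\sum_{l=0}^i(Ai^\sigma)^lY_{i-l,j},\qquad Y_{1,j}\le C\big(Y_{0,j}+\sqrt{Y_{0,j}Y_{2,j}}\big).
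\]
We may assume $\Lambda\ge An^\sigma$ and $\Lambda^2\ge2AM$. Induction on $i$ then yields $Y_{i,j}\le C(2\Lambda)^i\Lambda^{2j}\varepsilon$ for $i+2j\le n$. Taking $j=0$ completes the proof.\qed

\section{Lower Bounds}\label{sec:lower}

In this section we prove Proposition \ref{pro:lower}.

\subsection{The Couette Flow}

Let $\cL=-\p_y^2+iMy$ on $(-1,1)$, with Dirichlet conditions, so that $w(\tau)=e^{-\tau\cL}w_0$. Here $\beta=\frac12$, and $M\ge\nu_0^{-1}$ is large.

\step{1}{A wall mode} We first recall why $\cL$ has an eigenvalue $z_1$ with $|z_1-iM|\le CM^{2/3}$; compare \cite{Almog,BHHR}. Substitute $y=1-M^{-1/3}Y$ and $z=iM+M^{2/3}\zeta$. The equation $\cL u=zu$ becomes $u_{YY}=-(iY+\zeta)u$ on $(0,L)$, where $L=2M^{1/3}$. It has the independent solutions
\[
f_1=\Ai\big(e^{-i\pi/6}(Y-i\zeta)\big),\qquad f_2=\Ai\big(i(Y-i\zeta)\big).
\]
We have $\Ai(\xi)\sim\xi^{-1/4}e^{-\frac23\xi^{3/2}}/(2\sqrt\pi)$ in closed subsectors of $|\arg\xi|<\pi$. Hence $f_1(L)/f_2(L)\to0$ as $M\to\infty$, locally uniformly in $\zeta$. The solution $f_1-f_2\,f_1(L)/f_2(L)$ vanishes at $L$, and its value at $0$ converges locally uniformly to $\Ai(e^{-2\pi i/3}\zeta)$. This limit has a zero, so Hurwitz's theorem gives $z_1$.

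\step{2}{An entire function of $\cL$} Let $u_\pm(z,y)$ solve $-u''+iMyu=zu$ with $u_\pm(z,\pm1)=0$ and $u_\pm'(z,\pm1)=1$. Put $\kappa=\sqrt{M+|z|}$. Gronwall's inequality gives
\begin{equation}\label{gron}
e^{-2\kappa}\le\kappa|u_\pm|+|u_\pm'|\le e^{2\kappa}\qquad\text{on }[-1,1].
\end{equation}
Let $\mathcal W(z)=u_+(z,-1)$, and let $\mathcal G(z)$ be the operator with kernel $u_-(z,\min\{y,y'\})\,u_+(z,\max\{y,y'\})$. Both are entire in $z$, and $(\cL-z)^{-1}=\mathcal G(z)/\mathcal W(z)$. The function
\[
F(z):=\frac{\mathcal W(z)}{z-z_1}=\sum_{j\ge0}F_jz^j
\]
is entire, and $|F(z)|\le e^{2\sqrt{M+|z|+2}}$ by \eqref{gron} and the maximum principle. Cauchy's estimate on $|z|=j^2$ gives
\begin{equation}\label{Fj}
|F_j|\le e^{4\sqrt M}(e/j)^{2j},
\end{equation}
where the last factor is read as $1$ for $j=0$.

The numerical range of $\cL$ lies in $\{\re z\ge0,\ |\im z|\le M\}$. Let $\mathcal C$ be the positively oriented boundary of $\{\re z>-1,\ |\im z|<M+1\}$. On $\mathcal C$ the resolvent has norm at most $1$. Dominated convergence and the residue theorem give
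\begin{equation}\label{proj}
\sum_{j\ge0}F_j\cL^je^{-\tau\cL}=\frac1{2\pi i}\int_{\mathcal C}e^{-\tau z}F(z)(z-\cL)^{-1}dz=-\frac1{2\pi i}\int_{\mathcal C}\frac{e^{-\tau z}\mathcal G(z)}{z-z_1}\,dz=-e^{-\tau z_1}\mathcal G(z_1).
\end{equation}
The contour can be closed at infinity because $\|\mathcal G(z)\|\le2e^{4\kappa}$.

Next, $\|e^{-\tau'\cL}\|\le e^{M|\im\tau'|}$ for $\re\tau'>0$. Cauchy's estimate on the circle about $\tau$ of radius $j/(M+j/\tau)$ gives $\|\cL^je^{-\tau\cL}\|\le(e(M+j/\tau))^j$. With \eqref{Fj}, this shows that for $n\ge C(\sqrt M+\tau^{-1})$,
\begin{equation}\label{tail}
\sum_{j>n}|F_j|\,\|\cL^je^{-\tau\cL}\|\le e^{4\sqrt M-n}.
\end{equation}

\step{3}{The datum and the test function} From now on $u_\pm=u_\pm(z_1,\cdot)$, so $\kappa\approx\sqrt M$. On any fixed interval $J$, interpolation and the equation give $\|u_\pm'\|_{L^2(J)}\le C\kappa\|u_\pm\|_{L^2(J)}$. By \eqref{gron}, it follows that $\|u_\pm\|_{L^2(J)}\ge e^{-C\sqrt M}$.

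Take $w_0=\overline{u_-}\mathbf 1_J/\|u_-\|_{L^2(J)}$ with $J=(-\frac15,\frac15)$. Let $\Xi\in C_c^\infty(I)$ satisfy $0\le\Xi\le1$, $\Xi=1$ on the middle half of $I$, and $|\Xi^{(j)}|\le(Cn)^j$ for $j\le3n$ \cite[Theorem 1.4.2]{Hormander}. Put $\chi=\Xi\,\overline{u_+}$. Then
\begin{equation}\label{main}
\int\chi\,\mathcal G(z_1)w_0\,dy=\|u_-\|_{L^2(J)}\int\Xi|u_+|^2\,dy\ge e^{-C\sqrt M}.
\end{equation}
The function $u_+$ is entire in $y$, and Gronwall's inequality bounds it by $e^{C\sqrt M}$ on the complex disc $|y|\le2$. Hence $|\chi^{(j)}|\le e^{C\sqrt M}(Cn)^j$ for $j\le3n$. Define
\[
\phi:=\sum_{j\le n}F_j\cL^j\chi\in C_c^\infty(I).
\]
Since $M\le n^2$, we have $|\p_y^i\cL^j\chi|\le e^{C\sqrt M}(Cn)^{i+2j}$ for $i,j\le n$. Also $(Cn/j)^{2j}\le e^{C'n}$. By \eqref{Fj}, $|\phi^{(i)}|\le e^{Cn}(Cn)^i$ for $i\le n$, as required.

Finally, $\int w\,\cL^j\chi=\int\chi\,\cL^jw$. So \eqref{proj}, \eqref{tail} and \eqref{main} give
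\[
\Big|\int w(\tau)\phi\,dy\Big|\ge e^{-CM^{2/3}\tau-C\sqrt M}-e^{C\sqrt M-n}\ge\tfrac12e^{-C\Psi}
\]
when $C_1$ is large. Multiplying by $e^{-k^2\tau}$ proves case a).\qed

\subsection{Time-dependent Gevrey Shears}

Let $\sigma>1$, $\nu=k^{-2}$ and $\xi=k^{3\beta}$, with $k$ large. Then
\[
k\ll\xi\ll k^{3/2},\qquad \xi^{3-1/\sigma}=k^3 .
\]
Here we use the original time variable, in which $w=e^t\omega_k$ solves $\p_tw=k^{-2}w''-ikUw$.

\step{1}{The pulses} The scalar first waits near $y=0$ for $N_1=\lceil\xi\rceil$ steps of length $1$. It then travels to the midpoint $y_*$ of $I$ in $N_2=\lceil\xi^{1-1/\sigma}\rceil$ steps of length $\xi/k$. Precisely, let $N=N_1+N_2-1$, and set
\[
h_j=1\ \ (0\le j<N_1),\qquad h_j=\xi/k\ \ (N_1\le j\le N),\qquad h_{-1}=h_{N+1}=0 .
\]
Let $t_0=0$, $t_{j+1}=t_j+h_j$ and $t=t_{N+1}$. Since $N_2\xi/k\le2k^2/\xi\le2\xi$, we have $t\approx N\approx\xi=\nu^{-3\beta/2}$.

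Fix three Gevrey-$\sigma$ cutoffs with values in $[0,1]$:
\begin{itemize}
\item $\Xi_{\rm in}\in C_c^\infty(-\frac14,\frac14)$, equal to $1$ near $0$;
\item $\Xi_{\rm out}\in C_c^\infty(-1,1)$, equal to $1$ near $[0,y_*]$;
\item $\Xi_I\in C_c^\infty(I)$, equal to $1$ near $y_*$.
\end{itemize}
Let $\Xi_j=\Xi_{\rm in}$ for $j\le N_1$, $\Xi_j=\Xi_{\rm out}$ for $N_1<j\le N$, and $\Xi_{N+1}=\Xi_I$. Define
\[
g_j(y):=\Xi_j(y)\,e^{ik(h_{j-1}+h_j)y/2},\qquad 0\le j\le N+1 .
\]
The frequencies are at most $\xi$. Hence, for $l\ge1$,
\begin{equation}\label{gj}
|g_j^{(l)}|\le\big(C(l^\sigma+\xi)\big)^l\le C_2^l\,l!^\sigma e^{\sigma\xi^{1/\sigma}}.
\end{equation}
Let $\delta=k^{-3}$. Let $\epsilon_j=k^{-2}$ for $j\le N_1$ and $\epsilon_j=e^{-2\sigma\xi^{1/\sigma}}$ for $j>N_1$. For an amplitude $b$ and phases $\vartheta\in\T^N$, set
\[
U(t',y):=y+b\sum_{j=1}^N\epsilon_j\mathbf 1_{[t_j,t_j+\delta]}(t')\re\big(e^{i\vartheta_j}g_j(y)\big).
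\]
For $b\in[-1,1]$, \eqref{gj} shows that $U\in\cU_\sigma(A)$ when $A$ is large, and that $\|U_y-1\|_{L^\infty}\to0$.

Take $w_0=g_0$ and $\phi=g_{N+1}$. By \eqref{gj}, $\phi$ obeys the required derivative bounds. Since $t\le C\xi$, it remains to find $b\in[-1,1]$ and $\vartheta$ such that
\begin{equation}\label{goal}
F(b,\vartheta):=\int w(t)\phi\,dy\qquad\text{satisfies}\qquad|F(b,\vartheta)|\ge e^{-C\xi\log k}.
\end{equation}

\step{2}{Averaging over the phases} The function $F$ is entire in $b$. For complex $|b|\le2$, the energy estimate gives $|F|\le e^{2Nk\delta}\le2$. Let $\widetilde F(b)$ be the average of $F(b,\vartheta)e^{-i\sum\vartheta_j}$ over $\T^N$, and let $\widetilde F_N$ be its coefficient of $b^N$. The two-constants theorem and Cauchy's estimate on $|b|=1$ give
\[
|\widetilde F_N|\le2\sup_{b\in[-1,1],\,\vartheta}|F(b,\vartheta)|^{\varkappa},
\]
with a universal $\varkappa>0$. So it suffices to prove $|\widetilde F_N|\ge e^{-C\xi\log k}$.

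Expand $w$ in its Duhamel series about the Couette flow. A term that misses one of the pulses averages to zero. At order $N$, each pulse must therefore occur exactly once. Let $\mathcal K(h;y,y')$ be the Dirichlet kernel of $e^{h(k^{-2}\p_y^2-iky)}$. With $r_0=0$ and $r_{N+1}=t$,
\begin{equation}\label{path}
\widetilde F_N=\prod_{j=1}^N\frac{-ik\epsilon_j}2\int_{r_j\in[t_j,t_j+\delta]}\int_{(-1,1)^{N+2}}\prod_{j=0}^N\mathcal K(r_{j+1}-r_j;y_{j+1},y_j)\prod_{j=0}^{N+1}g_j(y_j)\,dy\,dr .
\end{equation}

\step{3}{Positivity} Let $p_h(y)=k(4\pi h)^{-1/2}e^{-k^2y^2/(4h)}$. Let $Y$ be the Brownian bridge with generator $k^{-2}\p_y^2$ from $y'$ to $y$ in time $h$. The Feynman--Kac formula reads
\[
\mathcal K(h;y,y')=p_h(y-y')\ \mathbb E\Big[e^{-ik\int_0^hY}\ \mathbf 1_{\{Y\text{ stays in }(-1,1)\}}\Big].
\]
The variable $\int_0^hY$ is Gaussian, with mean $h(y+y')/2$ and variance $h^3/(6k^2)$. Without the indicator, the expectation is therefore $e^{-ikh(y+y')/2-h^3/12}$. For $y,y'$ in the supports of the cutoffs, the reflection principle bounds the exit probability by $2e^{-ck^2/h}$.

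In \eqref{path} we have $\frac12\le h\le2\xi/k$. Thus $h^3/12\le\xi^{1/\sigma}$, while $k^2/h\ge\frac12\xi^{2-1/\sigma}$. Because $\sigma>1$, it follows that
\[
\mathcal K(h;y,y')=p_h(y-y')\,e^{-h^3/12}\,e^{-ikh(y+y')/2}\,\big(1+O(e^{-\xi})\big).
\]
The phases of the $g_j$ cancel the phases of these kernels, up to a total error $O(Nk\delta)=o(1)$. So the integrand in \eqref{path} is $1+o(1)$ times a nonnegative function, uniformly. For a lower bound we may therefore restrict the nonnegative integral to the tube
\[
|y_j-\bar y_j|\le k^{-1},\qquad \bar y_j:=y_*\,(j-N_1)_+/N_2 ,
\]
on which every $\Xi_j(y_j)$ equals $1$.

In a waiting step, $p_he^{-h^3/12}\ge ck$. In a travelling step, $h\approx\xi/k$ and $|y_{j+1}-y_j|\le N_2^{-1}+2k^{-1}$. Since $k^3/(\xi N_2^2)\le\xi^{1/\sigma}$, we get $p_he^{-h^3/12}\ge e^{-C\xi^{1/\sigma}}$ there. Including the factors $k\epsilon_j\delta/2$ and the volume of the tube, we conclude that
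\[
|\widetilde F_N|\ge k^{-CN}e^{-CN_2\xi^{1/\sigma}}\ge e^{-C\xi\log k}.
\]
This proves \eqref{goal}, and with it case b).\qed

\section{Technical Lemmas}

\subsection{Convolution and Product Estimates}

\begin{lemma}\label{lem:conv}
For $s\ge1$ and nonnegative sequences $\mathbf c$ and $x$,
\[
\sum_n\Big(\sum_{l=1}^n\binom nl^{1-s}\mathbf c_lx_{n-l}\Big)^2\le C|\mathbf c|_s^2\sum_nx_n^2 .
\]
\end{lemma}

\begin{proof}
For $s=1$ this is Young's inequality. For $s>1$, the bound $\binom nl\ge2^{\min\{l,n-l\}}$ gives $\sum_l\binom nl^{2-2s}\le C$. Apply the Cauchy--Schwarz inequality in $l$ and sum in $n$.
\end{proof}

\begin{lemma}\label{lem:leibniz}
Let $a$ satisfy \eqref{Gamma}, let $\Lambda\ge2An^s$, and let $b\in\mathbb C$. Suppose that $\|q^j\p_y^jg\|\le\Lambda^j$ for $j\le n$, with norms taken over $|y|>\frac38$. Then
\[
\|q^n(a\p_y+b)^ng\|\le(2A\Lambda+|b|)^n,\qquad\|q^n(\p_y\circ a)^ng\|\le(2A\Lambda)^n .
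\]
The same holds with $q$ replaced by $1$ throughout.
\end{lemma}

\begin{proof}
Let $|g|_i=\max_{j\le n-i}\Lambda^{-j}\|q^{i+j}\p_y^jg\|$. Then $|g|_{i+1}\le|g|_i$ and $|\p_yg|_{i+1}\le\Lambda|g|_i$. Leibniz's rule and $\binom jl\,l!^s\le n^{sl}$ give $|ag|_i\le A\sum_l2^{-l}|g|_i\le2A|g|_i$. Iterate from $i=0$ to $i=n$.
\end{proof}

\subsection{Computation of the Radius}\label{sec:rho}

For $k\ge1$ we have $\Phi_k\ge2k$, so $\rho\ge\min\{1,t^{-1}\}$. With $M=k/\nu$, the first two terms of $\Phi_k$ are $kt\cdot\nu k$ and $kt\cdot M^{-1/3}$. Since $\Phi_k\ge M^\beta$ and $\beta(s_*-1)=\frac13$,
\[
\frac{\Phi_k^s}{kt}\ge\big(\nu k+M^{-1/3}\big)M^{\beta(s-1)}=\big(\nu^{2/3}k^{4/3}+1\big)M^{-\beta(s_*-s)}.
\]
If $s\ge s_*$, the right side is at least $1$. If $s\le s_*$, then $0\le\beta(s_*-s)\le\frac13$. Treating $k\le\nu^{-1/2}$ and $k\ge\nu^{-1/2}$ separately, the right side is at least $\nu^{\frac32\beta(s_*-s)}$. This order is attained at $k=\lceil\nu^{-1/2}\rceil$ for $t=\nu^{-3\beta/2}$, where $\Phi_k\approx t$. This proves \eqref{rho1}.

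Now let $\sigma=1$, $s\le2$ and $1\le t\le\nu^{-3/4}$, and put $k_*=\nu^{-1}t^{-2/3}\ge1$. Use $\Phi_k\ge\sqrt{k/\nu}$ for $k\le k_*$ and $\Phi_k\ge\nu k^2t$ for $k\ge k_*$. In both cases $\Phi_k^s/(kt)\ge\nu^{1-s}t^{-(s+1)/3}$. At $k=\lceil k_*\rceil$, all four terms of $\Phi_k$ are $O(\nu^{-1}t^{-1/3})$. This proves \eqref{rho2}.

Finally let $\sigma=s=1$. For $t\le1$ we have $\rho=1$. For $t\ge\nu^{-3/4}$ and $k=\lceil\nu^{-1/2}\rceil$ we have $\Phi_k\approx t$, so $\rho\approx\nu^{1/2}$ by \eqref{rho1}. With \eqref{rho2}, this proves \eqref{rho3}.

\subsection{Two Classical Results}\label{sec:facts}

\noindent\emph{Lions' theorem} \cite[Chapter 3]{LM}. Let $\mathcal A(\tau):H_0^1\to H^{-1}$ be uniformly bounded and weakly measurable on $(0,T)$, with $\re\langle\mathcal Au,u\rangle\ge c\|u'\|^2-C\|u\|^2$. Then $\p_\tau+\mathcal A$ is an isomorphism from $\{u\in L^2H_0^1\cap H^1H^{-1}:u(0)=0\}$ onto $L^2H^{-1}$.

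\medskip
\noindent\emph{The two-constants theorem.} There is a universal $\varkappa\in(0,1)$ with the following property. Let $F$ be holomorphic on a disc centered on the real axis, with values in a Hilbert space. Suppose that $\|F\|\le M_1$ on the disc and $\|F\|\le M_0$ on its real diameter. Then $\|F\|\le M_0^\varkappa M_1^{1-\varkappa}$ on the closed concentric disc of half the radius. This is the maximum principle for $\log\|F\|$ on each half-disc.

\end{document}
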